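\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\HF}{\mathbf{H}\mathfrak{F}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\title[Kropholler's hierarchy and Cayley graphs]{Kropholler's hierarchy and groups with a common Cayley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two finitely generated groups with isomorphic Cayley graphs, exactly one of which belongs to Kropholler's class $\HF$ of hierarchically decomposable groups. So membership in $\HF$ is not a quasi-isometry invariant, and it does not pass from one cocompact lattice of a locally compact group to another.
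\end{abstract}

\maketitle

\section{Introduction}

Let $\XX$ be a class of groups closed under taking subgroups. For a group $G$, a \textbf{$G$-complex} is a CW-complex with a cellular action of $G$ in which the stabilizer of each cell fixes that cell pointwise. Set $\HH_0\XX=\XX$. For an ordinal $\alpha>0$, let $\HH_\alpha\XX$ be the class of groups $G$ admitting a finite-dimensional contractible $G$-complex with all stabilizers in $\bigcup_{\beta<\alpha}\HH_\beta\XX$. The union of these classes is denoted $\HH\XX$. When $\XX$ is the class $\mathfrak{F}$ of finite groups, one obtains Kropholler's class $\HF$ of \textbf{hierarchically decomposable} groups \cite{Kro}. This article decides whether the large-scale geometry of a finitely generated group determines its membership in $\HF$.

The class $\HF$ contains all countable linear groups, all countable elementary amenable groups, all hyperbolic groups and all groups of finite virtual cohomological dimension. It is the usual setting for finiteness theorems in group cohomology. For instance a group of type $\mathrm{FP}_\infty$ in $\HF$ has a finite-dimensional classifying space for proper actions \cite{KM}. Groups known to lie outside $\HF$ include Thompson's group $F$ \cite{Kro}, the groups with fixed point properties of Arzhantseva--Bridson--Januszkiewicz--Leary--Minasyan--\'Swi\k{a}tkowski \cite{ABJLMS}, and the first Grigorchuk group \cite{Gan}.

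Several neighbouring notions are geometric. Cohomological dimension is a quasi-isometry invariant among the groups for which it is finite \cite{Sau}. Finite decomposition complexity, which is defined by a similar transfinite induction in the coarse category, is a quasi-isometry invariant \cite{GTY}. The class $\HF$ itself is stable under commensurability. To our knowledge its stability under quasi-isometry was open. We show that it fails, even for isomorphic Cayley graphs.

\begin{thm}\label{thm-main}
There are infinite finitely generated groups $\Lambda$ and $\Gamma$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\Lambda$ and $\Gamma$ have isomorphic Cayley graphs;
\item $\Lambda$ belongs to $\HF$;
\item $\Gamma$ has a subgroup isomorphic to $\Gamma$ that fixes a point in every finite-dimensional $\FF$-acyclic $\Gamma$-complex. In particular $\Gamma$ does not belong to $\HF$.
\end{enumerate}
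\end{thm}

The two groups are produced by the same recursive construction, applied once to $\ZZ$ and once to the infinite dihedral group $D_\infty$. In the first case the orientation of the line gives a homomorphism $\Lambda\to\ZZ$, and each finitely generated subgroup of its kernel involves only finitely many levels of the recursion. In the second case the reflections of the line make Smith theory available, and no action on a finite-dimensional contractible complex can decompose the next level.

\begin{rmq}
That wreath products turn a common Cayley graph for two lamp groups into a common Cayley graph for two algebraically very different groups is an idea of Erschler \cite{Ers}. The fixed point criterion we use comes from \cite{ABJLMS}. Forcing a subgroup to fix a point in order to bound the height in $\HF$ from below is the method of Januszkiewicz--Kropholler--Leary \cite{JKL}. We also borrow from Bartholdi--Erschler \cite{BE} the trick of generating a wreath product by lamps placed far apart. The new ingredient is a cover of a wreath product (\S\ref{sec-cover}). It has enough relations for the fixed point argument in the dihedral case, and few enough for the induction in the cyclic case.
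\end{rmq}

\subsection*{Applications}

Each class $\HH_\alpha\XX$ is closed under taking subgroups. Suppose that $\Gamma\in\HH_\alpha\XX$ with $\alpha$ minimal. If $\alpha>0$, then by Theorem \ref{thm-main}(c) the group $\Gamma$ embeds in a member of $\HH_\beta\XX$ for some $\beta<\alpha$, which is absurd. Hence $\Gamma\in\HH\XX$ only if $\Gamma\in\XX$. This explains the last sentence of the theorem. As $\Gamma$ contains a non-abelian free group by construction, it also gives:

\begin{cor}\label{cor-qi}
Let $\XX$ be a subgroup-closed class that contains the finite groups but not the free group of rank two. Then membership in $\HH\XX$ is not a quasi-isometry invariant of finitely generated groups.
\end{cor}

This applies to $\HF$ and to the hierarchy built on amenable groups. The conclusion also holds for the class $\mathbf{L}\HF$ of groups that are locally in $\HF$, since its finitely generated members are those of $\HF$.

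Section \ref{sec-proof} contains the construction and the proof of Theorem \ref{thm-main}. Section \ref{sec-comments} gives a consequence for locally compact groups and lists what the construction leaves open.

\section{The proof}\label{sec-proof}

\subsection{Hierarchies and fixed points}

We use the following facts from \cite[\S 2]{Kro} without further reference. The class $\HF$ is closed under subgroups, extensions and countable increasing unions. It contains the fundamental group of every graph of groups with vertex groups in $\HF$, and every countable abelian group.

The next lemma is a form of the criterion of \cite{ABJLMS}.

\begin{lem}\label{lem-helly}
Let $G$ be generated by a finite set $S$ such that every subset of $S$ with at most $d+1$ elements generates a finite $2$-group. Then $G$ fixes a point in every $\FF$-acyclic $G$-complex $X$ of dimension at most $d$.
\end{lem}

\begin{proof}
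Homology is reduced and has coefficients in $\FF$, so the empty set has non-zero homology in degree $-1$. We show by induction on $k$ that $X^{s_1}\cap\dots\cap X^{s_k}$ is acyclic for all $s_1,\dots,s_k\in S$. For $k\le d+1$ this is Smith's theorem: the fixed point set of a finite $2$-group in a finite-dimensional $\FF$-acyclic complex is $\FF$-acyclic \cite[VII.10]{Bro}. For $k\ge d+2$, the induction hypothesis and the Mayer--Vietoris sequence give
\[ \widetilde H_j(X^{s_1}\cap\dots\cap X^{s_k})\simeq \widetilde H_{j+k-1}(X^{s_1}\cup\dots\cup X^{s_k}) \qquad (j\ge -1). \]
Here $j+k-1\ge d$, and a subcomplex of $X$ has no homology in degrees $\ge d$.
\end{proof}

We also need triangles of groups with trivial face group. Such a triangle consists of three edge groups $K_1,K_2,K_3$ and three vertex groups $K_{ij}$, where $K_{ij}$ contains $K_i$ and $K_j$ and is generated by them. The \textbf{angle} at $K_{ij}$ is $2\pi/m$, where $m$ is the least syllable length of a non-trivial element in the kernel of $K_i\ast K_j\to K_{ij}$. It is $0$ if that kernel is trivial.

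\begin{thm}[Gersten--Stallings \cite{Sta}; see also {\cite[II.12]{BH}}]\label{thm-triangle}
Suppose that the three angles are at most $\pi/2$, $\pi/4$ and $\pi/4$. Then the vertex groups embed in the colimit $\Delta$ of the triangle. Moreover there is a contractible $2$-dimensional $\Delta$-complex in which every stabilizer is conjugate into a vertex group.
\end{thm}

\subsection{Marked groups and matchings}

Consider the following isometries of $\ZZ$:
\[ t(n)=n+1,\qquad r(n)=1-n,\qquad r'(n)=-1-n. \]
Throughout, $T$ is either $\langle t\rangle\simeq\ZZ$, with generating set $S_T=\{t,t^{-1}\}$, or $\langle r,r'\rangle\simeq D_\infty$, with $S_T=\{r,r'\}$. In both cases $\tau\mapsto\tau(0)$ identifies the Cayley graph of $T$ with the line $\ZZ$. When the two cases are compared, the dihedral one carries a star.

Let
\[ Y=\langle y_1\rangle\ast\langle y_2\rangle\ast\langle y_3\rangle,\qquad Z=Y\ast\langle b\rangle\ast\langle s\rangle, \]
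where $y_1,y_2,y_3,b$ have order $2$ and $s$ has infinite order. The normal closure of $y_1$ in $Y$ is a free product of infinitely many groups of order $2$. So we can fix an embedding $j:Z\to Y$.

\begin{defi}
Let $K$ be $Y$ or $Z$. A \textbf{$K$-group} is a quotient $G$ of $T\ast K$ in which $T$ and $K$ embed and intersect trivially. When $T=\langle t\rangle$ we also require a homomorphism $\chi:G\to\ZZ$ with $\chi(t)=1$ and $\chi(K)=0$, and we call $G$ \textbf{oriented}. Otherwise we call $G$ \textbf{dihedral}. The \textbf{slab of width $n$} of an oriented $K$-group is the subgroup
\[ G[n]=\langle t^iKt^{-i} : 0\le i<n\rangle. \]
\end{defi}

The kernel of $\chi$ is the increasing union of the subgroups $t^{-n}G[2n+1]t^{n}$. So an oriented group belongs to $\HF$ as soon as all its slabs do.

\begin{defi}
Let $G\ge T=\langle t\rangle$ and $G^*\ge T^*=\langle r,r'\rangle$ be groups, and let $\Sigma$ be a set identified with a subset of each of them. A \textbf{matching over $\Sigma$} is a bijection $\theta:G\to G^*$ such that
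\[ \theta(gS_T)=\theta(g)S_{T^*}\quad\text{and}\quad \theta(gx)=\theta(g)x \qquad (g\in G,\ x\in\Sigma). \]
Two $K$-groups are \textbf{matched} if there is a matching over $K$ between them.
\end{defi}

Matched $K$-groups have isomorphic Cayley graphs. A matching sends each left coset of $T$ isometrically onto a left coset of $T^*$. Composing it with left translations, on either side, gives another matching.

\begin{lem}\label{lem-flex}
If there is a matching over $\Sigma$, then every isometry $T\to T^*$ is the restriction of a matching over $\Sigma$.
\end{lem}

\begin{proof}
After a left translation we have a matching that sends $T$ onto $T^*$. Precomposing with elements of $T$ changes its restriction by an arbitrary translation of the line. Postcomposing with $r$ reverses the orientation.
\end{proof}

\begin{lem}\label{lem-glue}
Let $G$ and $G^*$ be the fundamental groups of two graphs of groups with the same underlying graph, relative to the same maximal subtree. For each vertex $v$, suppose given a non-empty set of bijections $G_v\to G_v^*$, called admissible, which is stable under left translations on both sides. Assume that:
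\begin{enumerate}[label=(\roman*)]
\item an admissible bijection sends each left coset of an incident edge group $G_e$ onto a left coset of $G_e^*$;
\item the set of bijections $G_e\to G_e^*$ that extend to admissible bijections is the same at both ends of $e$.
\end{enumerate}
Then there is a bijection $G\to G^*$ that commutes with right multiplication by the stable letters, and whose restriction to each left coset of a vertex group is admissible up to left translations.
\end{lem}

\begin{proof}
The cosets of the vertex groups are indexed by the vertices of the Bass--Serre tree. Each edge of the tree determines a coset of an edge group inside each of its two endpoints. Above the maximal subtree these two cosets are equal, and the set $G$ is the disjoint union of the vertex cosets modulo these identifications. For the other edges, the two cosets correspond under right multiplication by a stable letter. The same description holds for $G^*$.

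Choose an admissible bijection at a base vertex, and proceed by induction on the distance to that vertex. By (i), the bijection chosen at a vertex pairs the edges at that vertex with the edges at the corresponding vertex of the second tree. By (ii), the map induced on each new edge coset extends admissibly to the next vertex coset. This produces an isomorphism of trees, covered by bijections of cosets that respect all the identifications.
\end{proof}

The first step of the construction replaces $Z$ by $Y$. For a $Z$-group $G$, let
\[ \widehat G=G\ast_{Z=j(Z)}Y. \]
This group is generated by $T$ and the new factor $Y$, and $T\cap Y=T\cap Z=1$. If $G$ is oriented, $\chi$ extends by zero on $Y$. So $\widehat G$ is a $Y$-group.

\begin{lem}\label{lem-hat}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If the $Z$-groups $G$ and $G^*$ are matched, so are $\widehat G$ and $\widehat{G^*}$.
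\item If $G$ is oriented and $G[n]\in\HF$, then $\widehat G[n]\in\HF$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Lemma \ref{lem-glue}. The admissible bijections are the matchings on $G$ and the left translations on $Y$. On the edge group, both families induce the left translations.

For (b), the kernel of $\chi$ in $\widehat G$ is obtained from the kernel of $\chi$ in $G$ by amalgamating the groups $t^iYt^{-i}$ along $t^iZt^{-i}$, for $i\in\ZZ$. By the normal form theorem, $\widehat G[n]$ is obtained in the same way from $G[n]$, using the indices $0\le i<n$.
\end{proof}

\subsection{A triangle of groups}

Let $Q$ be a countable group. We first define covers of $T\times Q$ and $Y\times Q$.

Let $\mathcal E$ be the set of unoriented edges of the Cayley graph of $T$. For $\tau\in T$, let $c(\tau)\in\FF[\mathcal E\times Q]$ be the sum of the pairs $(e,1)$, where $e$ runs over the edges between $1$ and $\tau$. Then $c$ is a cocycle, so $\tau\mapsto(c(\tau),\tau)$ embeds $T$ in the permutational wreath product $\FF[\mathcal E\times Q]\rtimes(T\times Q)$. This is a variant of the Magnus embedding. We denote by $T\circ Q$ the subgroup generated by this copy of $T$ and by $Q$.

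For $i=1,2,3$, let $E_i$ be the elementary abelian $2$-group with basis $(y_{i,q})_{q\in Q}$. Set
\[ Y\bullet Q=(E_1\ast E_2\ast E_3)\rtimes Q, \]
where $Q$ acts by left translation on the second index. We embed $Y$ by $y_i\mapsto y_{i,1}$.

\begin{defi}
For a $Y$-group $G$, we denote by $\Delta(G,Q)$ the colimit of the triangle with edge groups $T,Y,Q$ and vertex groups $G$, $T\circ Q$ and $Y\bullet Q$.
\end{defi}

There is a natural surjection $\Delta(G,Q)\to G\times Q$.

\begin{lem}\label{lem-angles}
Theorem \ref{thm-triangle} applies to this triangle.
\end{lem}

\begin{proof}
Since $T\cap Y=1$, the angle at $G$ is at most $\pi/2$. For the other two angles, consider a word $x_1q_1\cdots x_kq_k$ with $1\le k\le3$ and non-trivial syllables, where the $q_i$ are in $Q$ and the $x_i$ are all in $T$ or all in $Y$. We must show that it is non-trivial in the vertex group.

We may assume $q_1\cdots q_k=1$. As $k\le 3$, the elements $p_i=q_1\cdots q_{i-1}$ for $1\le i\le k$ are then pairwise distinct. In $T\circ Q$, the chain of our word is a sum of non-zero chains supported on the disjoint sets $\mathcal E\times\{p_i\}$, so it is non-zero. The group $Y\bullet Q$ maps onto $Y\wr Q$, where our word has the value $x_i\neq1$ at $p_i$. So both angles are at most $\pi/4$.
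\end{proof}

Let $X(G,Q)$ be the Cayley graph of $G\times Q$ with respect to the set
\[ S_T\cup\{y_1,y_2,y_3\}\cup(Q\smallsetminus\{1\}). \]
The label of a path in this graph defines an element of $\Delta(G,Q)$.

\begin{lem}\label{lem-paths}
Let $\theta:G\to G^*$ be a matching of $Y$-groups, and let $\beta:Q\to Q^*$ be any bijection between two groups. Two paths in $X(G,Q)$ with the same origin define the same element of $\Delta(G,Q)$ if and only if their images under the graph isomorphism $\theta\times\beta$ define the same element of $\Delta(G^*,Q^*)$.
\end{lem}

\begin{proof}
Call a path a relator loop if its label involves at most two of the edge groups and is trivial in the corresponding vertex group. Two paths with the same origin define the same element exactly when they differ by insertions and deletions of relator loops. The relator loops are the closed paths of the following three kinds:
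\begin{itemize}
\item those along which the $Q$-coordinate is constant;
\item those made of $T$-edges and $Q$-edges that cross each $T$-edge of $X(G,Q)$ an even number of times;
\item those made of $Y$-edges and $Q$-edges such that $y_{i_1,q_1}\cdots y_{i_k,q_k}=1$ in $E_1\ast E_2\ast E_3$, where $y_{i_1},\dots,y_{i_k}$ are the labels of the successive $Y$-edges and $q_1,\dots,q_k$ are their $Q$-coordinates.
\end{itemize}
Each condition is preserved by $\theta\times\beta$ and by its inverse. For the third one, note that $y_{i,q}\mapsto y_{i,\beta(q)}$ is an isomorphism between the two free products.
\end{proof}

Now assume that $G$ is oriented and that a homomorphism $\chi_Q:Q\to\ZZ$ is given. Through the projection to $G\times Q$, we view $\chi$ and $\chi_Q$ as homomorphisms on $\Delta(G,Q)$, and we call $\chi+\chi_Q$ the \textbf{height}. A word in $t^{\pm1}$, the $y_i$ and $Q$ is an \textbf{$n$-word} if it has height $0$ and all its prefixes have height in $\{0,\dots,n-1\}$. The elements represented by $n$-words form a subgroup $\Delta[n]$ of $\Delta(G,Q)$.

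Along an $n$-word the function $\chi$ may be very large, since $\chi_Q$ can compensate for it. The following lemma shows that this does not give access to wider slabs of $G$.

\begin{lem}\label{lem-slab}
For every $g\in\Delta(G,Q)$, the group $\Delta[n]\cap gGg^{-1}$ embeds in $G[n]$.
\end{lem}

\begin{proof}
Consider the unrestricted wreath product $G^{\ZZ}\rtimes\ZZ$, where $(k\cdot f)(m)=f(m-k)$. Send $x\in G$ to the function equal to $x$ at $0$ and to $t^{\chi(x)}$ elsewhere. Send $q\in Q$ to $\chi_Q(q)\in\ZZ$. The image of $t$ is a constant function, so these assignments extend to $T\times Q$, and hence to $T\circ Q$. They also extend to $Y\bullet Q$: the element $y_{i,q}$ goes to the function with value $y_i$ supported at $\chi_Q(q)$, and for fixed $i$ these functions are commuting involutions. We obtain a homomorphism
\[ \psi:\Delta(G,Q)\to G^{\ZZ}\rtimes\ZZ. \]

Write $\psi(g)=(f,m)$. Let $x\in G$ be such that $gxg^{-1}$ is represented by an $n$-word $w$. Both $\chi_Q$ and the height vanish on $gxg^{-1}$, so $\chi(w)=\chi(x)=0$. Thus $\psi(x)$ is supported at $0$, and the value of $\psi(w)$ at $m$ is $f(m)xf(m)^{-1}$.

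This value can also be read from $w$. One keeps all the letters $t^{\pm1}$, keeps a letter $y_i$ only if the preceding prefix has $\chi_Q=m$, and deletes everything else. At each remaining letter $y_i$, the value of $\chi$ on the prefix lies between $-m$ and $n-1-m$. Since $\chi(w)=0$, it follows that $f(m)xf(m)^{-1}\in t^{-m}G[n]t^m$. As $f$ and $m$ do not depend on $x$, the lemma follows.
\end{proof}

\subsection{A cover of a wreath product}\label{sec-cover}

Let $A$ be the elementary abelian $2$-group with basis $c_1,c_2,\dots$, and let $A_n=\langle c_1,\dots,c_n\rangle$. Let $G$ be a $Y$-group. For $a\in A$ let $G_a$ be a copy of $G$, and write $x_a$ for the copy of $x\in G$. Set
\[ Q_a=\bigoplus_{a'\neq a}G_{a'},\qquad \Delta_a=\Delta(G_a,Q_a). \]
Let $\rho_a$ be the natural homomorphism from the free product of all the groups $G_{a'}$, $a'\in A$, onto $\Delta_a$.

\begin{defi}
We denote by $W(G)$ the quotient of this free product by $\bigcap_a\ker\rho_a$. The group $A$ acts on $W(G)$ by translating the indices, and we set
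\[ P(G)=W(G)\rtimes A. \]
\end{defi}

The projection $\pi:W(G)\to\bigoplus_aG_a$ factors through each $\rho_a$. In particular $P(G)$ maps onto $G\wr A$, and each $G_a$ embeds in $W(G)$. We identify $G$ with the copy indexed by the identity of $A$, so that $x_a=axa^{-1}$ and $P(G)$ is generated by $T$, $Y$ and $A$. If $G$ is oriented, we extend $\chi$ to $P(G)$ by summing over the coordinates and setting $\chi(A)=0$.

Let $B$ be a non-empty finite subset of $A$, and let $W_B\le W(G)$ be generated by the $G_a$ with $a\in B$. For $a\notin B$ the restriction of $\rho_a$ to $W_B$ factors through $\pi$. Hence
\begin{equation}\label{eq-finite}
(\rho_a)_{a\in B}:W_B\longrightarrow\prod_{a\in B}\Delta_a\quad\text{is injective.}
\end{equation}

\begin{prop}\label{prop-P-match}
If the $Y$-groups $G$ and $G^*$ are matched, there is a matching $P(G)\to P(G^*)$ over $Y\cup A$.
\end{prop}

\begin{proof}
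Choose a matching $\theta$ with $\theta(1)=1$. Applied in each coordinate, it gives an isomorphism between the Cayley graphs of $\bigoplus G_a$ and $\bigoplus G_a^*$. Here the generators are the letters $x_a$ with $a\in A$ and $x\in S_T\cup\{y_1,y_2,y_3\}$, and likewise for $G^*$. Words correspond to paths starting at the identity, so we get a bijection $w\mapsto w^*$ on words. It satisfies
\[ (w\,(y_i)_a)^*=w^*\,(y_i)_a,\qquad \{(w\,\tau_a)^*:\tau\in S_T\}=\{w^*\,\tau_a:\tau\in S_{T^*}\}. \]
By Lemma \ref{lem-paths}, two words $w_1,w_2$ have the same image under $\rho_a$ if and only if $w_1^*,w_2^*$ do. So $w\mapsto w^*$ induces a bijection $W(G)\to W(G^*)$. In $P(G)$ we have $(wa)x=(wx_a)a$ for $x\in G$. Therefore $wa\mapsto w^*a$ is a matching over $Y\cup A$.
\end{proof}

\begin{prop}\label{prop-P-fix}
If $G$ is dihedral, then $G$ fixes a point in every finite-dimensional $\FF$-acyclic $P(G)$-complex.
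\end{prop}

\begin{proof}
Let $d$ be the dimension of the complex. Denote by $x_1,\dots,x_5$ the involutions $r,r',y_1,y_2,y_3$, which generate $G$. Choose disjoint sets $B_1,\dots,B_5$, each made of $d+2$ basis elements of $A$, and let $f_i$ be the product of the elements of $B_i$. The set
\[ S=B_1\cup\dots\cup B_5\cup\{f_ix_if_i^{-1}:1\le i\le5\} \]
generates a subgroup containing $G$. By Lemma \ref{lem-helly}, it suffices to show that a subset $S'\subset S$ with at most $d+1$ elements generates a finite $2$-group.

Let $A'=\langle S'\cap A\rangle$. For $i\ne k$ the element $f_if_k$ involves more than $d+1$ basis elements, so the five cosets $f_iA'$ are disjoint. Let $F\le W(G)$ be generated by the elements $(x_i)_a$ with $1\le i\le 5$ and $a\in f_iA'$. Then $\langle S'\rangle\le F\rtimes A'$, and each $G_a$ contains at most one of the generators of $F$.

Hence $\rho_a(F)$ is generated by a finite elementary abelian $2$-subgroup $F'$ of $Q_a$ and at most one of the involutions $x_i$. If this involution is in $Y$, then $\rho_a(F)$ is a copy of $(\ZZ/2)\wr F'$ inside $Y\bullet Q_a$. If it is in $T$, then $\rho_a(F)$ is a finitely generated subgroup of the locally finite $2$-group $\FF[\mathcal E\times Q_a]\rtimes(\langle x_i\rangle\times F')$. So every $\rho_a(F)$ is a finite $2$-group, and by \eqref{eq-finite} so is $F$.
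\end{proof}

For an oriented $Y$-group $G$ and a finite subgroup $B\le A$, let
\[ P[n,B]=\langle t^i(Y\cup B)t^{-i}:0\le i<n\rangle\le P(G). \]

\begin{prop}\label{prop-P-slab}
If $G[n]\in\HF$, then $P[n,B]\in\HF$.
\end{prop}

\begin{proof}
It is enough to treat the finite index normal subgroup $L=P[n,B]\cap W(G)$. An element of $L$ is represented by a word in $t^{\pm1}$, the $y_i$ and $B$, on which $\chi$ vanishes and on whose prefixes $\chi$ takes values in $\{0,\dots,n-1\}$. Moving the letters of $B$ to the right gives a word with the same properties in the letters $t_a^{\pm1}$ and $(y_i)_a$, $a\in B$. Thus $L\le W_B$ and $\rho_a(L)\le\Delta_a[n]$, where $\chi_{Q_a}$ is the sum of $\chi$ over the coordinates of $Q_a$.

Let $X_a$ be the $\Delta_a$-complex given by Lemma \ref{lem-angles}. The group $L$ acts on the finite-dimensional contractible complex $\prod_{a\in B}X_a$. We show that each cell stabilizer $L'$ is in $\HF$. For every $a\in B$, the group $\rho_a(L')$ is conjugate into a vertex group $K_a$ of $\Delta_a$.

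The kernel of $K_a\to G_a\times Q_a$ is trivial, or elementary abelian, or a subgroup of $E_1\ast E_2\ast E_3$. In each case it is in $\HF$. By \eqref{eq-finite}, $L'\cap\ker\pi$ embeds in the product of these finitely many kernels, so it is in $\HF$.

Next consider the projection of $\pi(L')$ to $G_a$, for $a\in B$. If $K_a$ is $T\circ Q_a$ or $Y\bullet Q_a$, this projection is conjugate into $T$ or into $Y$. If $K_a=G_a$, it is isomorphic to $\rho_a(L')$, which embeds in $G[n]$ by Lemma \ref{lem-slab}. So $\pi(L')$ embeds in a finite product of groups in $\HF$. We conclude that $L'\in\HF$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-main}}

We now embed $P(\widehat G)$ in a $Z$-group, so that the construction can be iterated. To generate $A$ with finitely many elements we use a central extension of the kind introduced by P.~Hall \cite{Hal}. Let $M$ be generated by a central copy of $A$ and involutions $b_m$, $m\in\ZZ$, subject to
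\[ [b_k,b_m]=c_{|k-m|}\qquad(k\neq m). \]
This is the central extension of $\bigoplus_\ZZ\FF$ by $A$ defined by the bilinear cocycle sending the pair of basis vectors $(e_k,e_m)$ to $c_{k-m}$ if $k>m$, and to the identity otherwise. In particular $A$ embeds in $M$. The group $T$ acts on $M$ by $\tau\cdot b_m=b_{\tau(m)}$, trivially on $A$. Set $V=M\rtimes T$ and $b=b_0$. Then $A$ is central in $V$, and $V$ is generated by $T$ and $b$.

The formula $\kappa(\tau)(m)=3\tau(m/3)$ defines an isomorphism $\kappa$ from $T$ onto the stabilizer of $3\ZZ$ in $T$. In the cyclic case, $\kappa(t)=t^3$.

\begin{defi}
Let $G$ be a $Z$-group and $P=P(\widehat G)$. We use subscripts to distinguish the copies of $T$ and $A$ in $P$ and in $V$. Set
\[ E=P\ast_{T_P=\kappa(T_V)}V,\qquad \Phi(G)=\langle E,s\mid sa_Ps^{-1}=a_V\ \ (a\in A)\rangle. \]
We mark $\Phi(G)$ by $T_V$, the subgroup $Y\le P$, and the elements $b$ and $s$.
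\end{defi}

Note that $G\le\widehat G\le P(\widehat G)\le\Phi(G)$.

\begin{prop}\label{prop-Phi}
Let $G$ be a $Z$-group.
\begin{enumerate}[label=(\alph*)]
\item $\Phi(G)$ is a $Z$-group, oriented or dihedral according to whether $G$ is.
\item If $G$ and $G^*$ are matched, so are $\Phi(G)$ and $\Phi(G^*)$.
\item If $G$ is oriented and $G[\lceil n/3\rceil]\in\HF$, then $\Phi(G)[n]\in\HF$.
\item A marking-preserving homomorphism of $Z$-groups $G\to G'$ induces one from $\Phi(G)$ to $\Phi(G')$, and $\Phi$ commutes with direct limits of sequences of such homomorphisms.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The marking generates $V$, hence $T_P$ and $A_P$, hence $\Phi(G)$. The groups $Y$ and $\langle b\rangle$ meet the amalgamated subgroup of $E$ trivially. So they generate their free product, and this free product meets $P$ in $Y$ and $V$ in $\langle b\rangle$. It therefore meets $A_P$, $A_V$ and $T_V$ trivially. By Britton's lemma, $\langle Y,b,s\rangle$ is a copy of $Z$ whose intersection with $E$ is $Y\ast\langle b\rangle$. In particular $Z\cap T_V=1$. In the oriented case, the required homomorphism is $3\chi$ on $P$, the projection to $\ZZ$ on $V$, and $0$ on $s$.

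(b) We apply Lemma \ref{lem-glue}, the admissible bijections being the matchings $P\to P^*$ over $Y\cup A$ and the matchings $V\to V^*$ over $\{b\}\cup A$. The former exist by Lemma \ref{lem-hat} and Proposition \ref{prop-P-match}. An example of the latter is $x\tau\mapsto x\tau^*$, where $x\in M$ and $\tau^*(0)=\tau(0)$. Indeed $x\tau b=xb_{\tau(0)}\tau$, and $A$ is central.

The cosets of $\kappa(T)$ inside a line are its residue classes modulo $3$, so condition (i) holds. On the edge group $A$, both families induce exactly the left translations. On the edge group $T$, by Lemma \ref{lem-flex}, both induce exactly the isometries $T\to T^*$. So (ii) holds, and the resulting bijection is a matching over $Z$.

(c) Write $t$ for the generator of $T_V$, and $P_0$ for the kernel of $\chi$ in $P$. The kernel of $\chi$ in $E$ is the free product
\[ E_0=M\ast P_0\ast tP_0t^{-1}\ast t^2P_0t^{-2}. \]
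The kernel of $\chi$ in $\Phi(G)$ is the multiple HNN extension of $E_0$ with stable letters $s_i=t^ist^{-i}$, $i\in\ZZ$, where $s_i$ conjugates $t^iA_Pt^{-i}$ onto $A_V$.

Let $I=\{0,\dots,n-1\}$, and let $M_I\le M$ be generated by $A_n$ and the $b_i$ with $i\in I$. These $b_i$ commute modulo $A_n$ and are independent modulo $A$. So $M_I$ is finite and $M_I\cap A_V=(A_n)_V$. For $e=0,1,2$, set
\[ L_e=\langle t^i(Y\cup(A_n)_P)t^{-i}:i\in I,\ i\equiv e \bmod 3\rangle. \]
This is a subgroup of $t^eP[\lceil n/3\rceil,A_n]t^{-e}$, so it is in $\HF$ by Lemma \ref{lem-hat} and Proposition \ref{prop-P-slab}. Hence the subgroup
\[ C=M_I\ast L_0\ast L_1\ast L_2\le E_0 \]
is in $\HF$. It meets the four free factors of $E_0$ in $M_I,L_0,L_1,L_2$ respectively. Using the retraction $P\to A$, we see that for $i\in I$,
\[ C\cap t^iA_Pt^{-i}=t^i(A_n)_Pt^{-i},\qquad C\cap A_V=(A_n)_V. \]
These two subgroups correspond under $s_i$. By Britton's lemma, $\langle C,s_i:i\in I\rangle$ is a multiple HNN extension of $C$. So it is in $\HF$, and it contains $\Phi(G)[n]$.

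(d) Amalgams, HNN extensions, direct sums, and the groups $T\circ Q$, $Y\bullet Q$ and $\Delta(G,Q)$ are functorial and commute with direct limits. For $T\circ Q$, a homomorphism $Q\to Q'$ acts by pushing chains forward. By \eqref{eq-finite}, a given word is trivial in $W(G)$ if and only if it is trivial in finitely many prescribed groups $\Delta_a$. So $W$ also commutes with direct limits, and the statement follows.
\end{proof}

We can now define the two groups. Let
\[ \Lambda_0=\langle t\rangle\ast Z,\qquad \Gamma_0=\langle r,r'\rangle\ast Z,\qquad \Lambda_{k+1}=\Phi(\Lambda_k),\qquad\Gamma_{k+1}=\Phi(\Gamma_k). \]
By Proposition \ref{prop-Phi}(a) there is a marking-preserving surjection $\Lambda_0\to\Lambda_1$. By (d) it induces surjections $\Lambda_k\to\Lambda_{k+1}$ for all $k$. The same holds for the $\Gamma_k$. Let $\Lambda$ and $\Gamma$ be the direct limits. They are $Z$-groups, so they are finitely generated and contain non-abelian free groups. By (d) again,
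\[ \Lambda=\Phi(\Lambda)\qquad\text{and}\qquad\Gamma=\Phi(\Gamma) \]
as marked groups.

\begin{proof}[Proof of Theorem \ref{thm-main}]
(a) The groups $\Lambda_0$ and $\Gamma_0$ are matched, by Lemma \ref{lem-glue} with a trivial edge group. By Proposition \ref{prop-Phi}(b), $\Lambda_k$ and $\Gamma_k$ are matched for all $k$. So their Cayley graphs with respect to $S_T\cup\{y_1,y_2,y_3,b,s^{\pm1}\}$ are isomorphic. A ball of given radius in $\Lambda$ or $\Gamma$ coincides with the corresponding ball in $\Lambda_k$ or $\Gamma_k$ for large $k$. Thus the Cayley graphs of $\Lambda$ and $\Gamma$ have isomorphic rooted balls of every radius, and K\H{o}nig's lemma gives an isomorphism between them.

(b) The slab $\Lambda[1]=Z$ is in $\HF$. For $n\ge2$ we have $\lceil n/3\rceil<n$. Since $\Lambda=\Phi(\Lambda)$, Proposition \ref{prop-Phi}(c) shows by induction that all slabs of $\Lambda$ are in $\HF$. Hence $\Lambda\in\HF$.

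(c) The inclusions
\[ \Gamma\le\widehat\Gamma\le P(\widehat\Gamma)\le\Phi(\Gamma)=\Gamma \]
exhibit a copy of $\Gamma$ inside $\Gamma$. By Proposition \ref{prop-P-fix}, this copy fixes a point in every finite-dimensional $\FF$-acyclic $\Gamma$-complex.
\end{proof}

\section{Further comments}\label{sec-comments}

\subsection{Cocompact lattices}

One can define a hierarchy of totally disconnected locally compact groups in the same way as $\HF$, starting from the compact groups and using complexes with open cell stabilizers. A discrete group with a finite index subgroup in $\HF$ is in $\HF$. The analogous statement for cocompact lattices is false.

\begin{prop}
There is a compactly generated totally disconnected locally compact group that lies outside this hierarchy and has a cocompact lattice in $\HF$.
\end{prop}

\begin{proof}
The automorphism group of the common Cayley graph contains $\Lambda$ and $\Gamma$ as cocompact lattices. By transfinite induction, every discrete subgroup of a group in the hierarchy belongs to $\HF$. This is not the case for $\Gamma$.
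\end{proof}

\subsection{Additional remarks}

Propositions \ref{prop-P-match} and \ref{prop-P-fix} remain true if $P(G)$ is replaced by the ordinary wreath product $G\wr A$. The cover is needed only for Proposition \ref{prop-P-slab}. In $G\wr A$, the analogue of $P[2,B]$ contains $t\,t_a^{-1}$ for every non-trivial $a\in B$, and this element acts on $G$ as $t$ does. So that subgroup contains the whole kernel of $\chi:G\to\ZZ$, and the induction on the width breaks down.

Our groups have torsion and are defined by infinite presentations. We do not know whether $\HF$ is stable under quasi-isometry among finitely presented groups, or among torsion-free groups. The construction does not decide the same question for the first level $\HH_1\mathfrak{F}$. Nor does it decide it for the subclass of elementary amenable groups, since $\Lambda$ and $\Gamma$ contain free subgroups.

\end{document}
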